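\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lema}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\sL}{\mathscr L}
\newcommand{\eps}{\varepsilon}
\newcommand{\hole}{\widehat\Omega_{\rm hole}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\begin{center}
{\Large A thin periodic layer ending at corners:\\ exponential accuracy and divergence of the asymptotic expansion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}\\
We consider the Poisson problem in a plane domain crossed by a row of holes, of size and spacing $\delta$, that ends at two corners. Delourme, Schmidt and Semin expanded its solution to every fixed order. We determine how the error depends on the order. At order $\nu$ it is at most $C(C\nu\delta)^\nu$ times an explicit logarithmic factor, so that truncation at order $c/\delta$ leaves an error $O(e^{-c/\delta})$. In their geometry this is optimal: for every hole and every source that feels the layer, the terms do grow like $\nu^\nu$ and the series diverges. The upper bounds hold for Lipschitz holes and for all rational and almost all irrational openings. After a regrouping of terms, exponential accuracy holds for every opening.

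\section*{Introduction}

A row of small holes joining two corners of a domain creates a periodic boundary layer along the row and singularities at its ends. Delourme, Schmidt and Semin \cite{DSS} combined surface homogenization with matched asymptotic expansions to describe both effects, for smooth holes and corners of opening $3\pi/2$. Their main result \cite[Theorem 6.1]{DSS} says that the macroscopic series truncated at order $N_0$ has an error $O(\delta^{N_0+1/3}|\ln\delta|^k)$ away from the layer. Neither $k$ nor the dependence of the constant on $N_0$ is determined there, although a value of $k$ is announced without proof.

That work builds on the study of coated polygons by Caloz, Costabel, Dauge and Vial \cite{CCDV} and on Nazarov's analysis of sectors with periodic boundary \cite{Naz}. It was extended to the Helmholtz equation, up to order two, in \cite{SDS}. For homogeneous coatings, Baudet \cite{Bau,BauT} has since reached any order and any opening. As far as we know, all of these expansions are justified at a fixed order only. They leave open whether the series converges and what accuracy it can deliver.

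These questions have answers when only one of the two effects is present. For self-similar perturbations of a corner, Costabel, Dalla Riva, Dauge and Musolino \cite{CDDM1,CDDM2} obtain convergent expansions, regrouping terms when small divisors occur. For periodic media without boundary, Kamotski, Matthies and Smyshlyaev \cite{KMS} obtain exponential accuracy by optimal truncation, with a lower bound in a one-dimensional example. Armstrong, Kuusi and Smart \cite{AKS} show that corrected polynomials of degree $N$ describe solutions on scales larger than a multiple of $N$ periods.

We answer both questions for a layer that meets corners. In the spirit of \cite{AKS}, we work at order $N$ with a near field zone that is $KN$ periods wide. In that zone we use Kondrat'ev's method \cite{KMR}, with constants that do not grow with the weight. We solve the matching conditions as a Cousin problem on slowly shrinking domains, as in the proof of the Cauchy--Kovalevskaya theorem by scales of spaces. Divergence comes from a harmonic measure argument modelled on Watson's uniqueness theorem.

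\section{Description of the problem and main results}

\subsection{The perforated domain}

Let $\Omega\subset\mathbb R^2\simeq\C$ be a bounded Lipschitz domain. It is cut by the segment $\Gamma=(-L,L)\times\{0\}\subset\Omega$ into two components, $\Omega_T$ on the upper side of $\Gamma$ and $\Omega_B$ on the lower side. The endpoints $O^\pm=(\pm L,0)$ lie on $\partial\Omega$. Near $O^\pm$, the sets $\Omega_T$ and $\Omega_B$ are sectors of openings $\theta_T^\pm,\theta_B^\pm>0$, and $\Theta^\pm=\theta^\pm_T+\theta^\pm_B<2\pi$.

Let $\hole$ be a nonempty Lipschitz open set whose closure lies in $Q=(0,1)\times(-1,1)$ and has a connected complement. For $2L/\delta\in\N$, we obtain $\Omega^\delta$ by removing from $\Omega$ the closures of
\[
O^-+\delta(\hole+k),\qquad n_0\le k<2L/\delta-n_0 .
\]
The fixed integer $n_0\ge 0$ is such that the corresponding cells $O^-+\delta(Q+k)$ lie in $\Omega$ for small $\delta$. Given a real $f\in L^2(\Omega)$ vanishing near $\overline\Gamma$, let $u^\delta\in H^1(\Omega^\delta)$ solve
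\begin{equation}
-\Delta u^\delta=f\ \text{ in }\Omega^\delta,\qquad \partial_nu^\delta=0\ \text{ on the holes},\qquad u^\delta=0\ \text{ on }\partial\Omega .
\end{equation}
Let $u_0\in H^1_0(\Omega)$ solve $-\Delta u_0=f$. The setting of \cite{DSS} has $\theta^\pm_T=\pi$, $\theta^\pm_B=\pi/2$ and $n_0=0$.

\subsection{Main results}

Put $\Omega_\alpha=\{x\in\Omega:\operatorname{dist}(x,\Gamma)>\alpha\}$ and
\[
\PP=\N+\frac{\pi}{\Theta^+}\N+\frac{\pi}{\Theta^-}\N,\qquad \N=\{0,1,\dots\}.
\]
Let $q$ be the least positive integer such that $q\Theta^+$ or $q\Theta^-$ lies in $\pi\Z$, with $q=\infty$ if there is none. We shall use the condition
\begin{equation}\tag{D}
\text{there is $c>0$ such that }|\sin j\Theta^\pm|\ge c^{\,j}\text{ for all $j\ge1$ with }\sin j\Theta^\pm\ne0 .
\end{equation}
It holds for all rational multiples of $\pi$ and for almost all openings.

\begin{theo}\label{th1}
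There are polynomials $u_\nu(\ell)$, $\nu\in\PP$, of degree at most $\nu/q$, whose coefficients are functions on $\Omega\setminus\Gamma$, with the following properties. Fix $\alpha>0$ and set
\[
e^\delta_\nu=\Big\|u^\delta-\sum_{\mu\in\PP,\ \mu<\nu}\delta^\mu u_\mu(\ln\delta)\Big\|_{H^1(\Omega_\alpha)} .
\]
\begin{enumerate}
\item[(i)] For each $\nu\in\PP$, we have $e^\delta_\nu=O(\delta^\nu|\ln\delta|^{\lfloor\nu/q\rfloor})$ as $\delta\to0$.
\item[(ii)] Under {\rm(D)}, there are $C,c>0$, independent of $\nu$ and $\delta$, such that
\begin{equation}\label{main}
e^\delta_\nu\le C\,(C\nu\delta)^\nu\,(1+|\ln(\nu\delta)|)^{\nu/q}\le Ce^{-\nu}\qquad\text{for }0<\nu\le c/\delta .
\end{equation}
In particular, truncation at $\nu=\lfloor c/\delta\rfloor$ leaves an error $O(e^{-c/\delta})$.
\item[(iii)] For arbitrary openings, there are $C,c>0$ with the following property. For each $N\ge1$, some linear combination $v_N^\delta$ of the functions $\delta^\mu(\ln\delta)^k$, with $\mu\in\PP$, $\mu\le CN$, $k\le\mu/q$ and coefficients independent of $\delta$, satisfies
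\[
\|u^\delta-v^\delta_N\|_{H^1(\Omega_\alpha)}\le C(CN\delta)^N\qquad\text{for }N\delta\le c .
\]
\end{enumerate}
\end{theo}

If $u_0$ vanishes identically near $\overline\Gamma$, then $u^\delta=u_0$ for small $\delta$. In every other case we have lower bounds. In view of \eqref{main}, the natural size of the term of order $\nu>0$ is
\[
\mathfrak m_\nu=\max_{\tau\in\C,\ |\tau|\le1}\|u_\nu(\tau-\ln\nu)\|_{H^1(\Omega_\alpha)} .
\]

\begin{theo}\label{th2}
Assume {\rm(D)}, assume that $u_0$ does not vanish identically near $\overline\Gamma$, and let $\alpha$ be small enough.
\begin{enumerate}
\item[(i)] There are $C,c>0$ such that $e^\delta_\nu\ge e^{-C/\delta}$ for all small $\delta$ and all $\nu\le c/\delta$.
\item[(ii)] If one of the angles $\theta^\pm_T,\theta^\pm_B$ exceeds $\pi/2$, then
\[
0<\limsup_{\nu\to\infty}\ \mathfrak m_\nu^{1/\nu}/\nu<\infty .
\]
Writing $u_\nu(\ell)=\sum_ku_{\nu,k}\ell^k$, we then have $\sum_{\nu,k}\delta^\nu|\ln\delta|^k\|u_{\nu,k}\|_{H^1(\Omega_\alpha)}=\infty$ for every $\delta\in(0,1)$.
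\end{enumerate}
\end{theo}

\begin{rem}
In the setting of \cite{DSS}, we have $\PP=\N+\frac23\N$ and $q=2$, and all the hypotheses on the angles hold. Asymptotic expansions are unique, so $u_\nu(\ln\delta)$ is the sum of the macroscopic terms of order $\nu$ of that paper. Theorem~\ref{th1}(i) with $\nu=N_0+\frac13$ gives its Theorem 6.1, with the power of the logarithm announced in its Remark 6.2.
\end{rem}

\begin{rem}
Proposition~\ref{global} gives an approximation with error $O(e^{-c/\delta})$ in the whole of $H^1(\Omega^\delta)$, for all openings. When (D) fails, we obtain exponential accuracy only for regrouped sums, not for the plain partial sums. We do not claim that the degree $\lfloor\nu/q\rfloor$ is always attained.
\end{rem}

\subsection{Conventions and outline}

After a dilation, $L>5$, and in the discs $B(O^\pm,5)$ the domain $\Omega$ is a sector and $f=0$. Set $d(x_1)=d_0\min(1,L-|x_1|)$. Here $d_0<1/4$ is so small that $\{|x_1|<L,\ |x_2|\le8d(x_1)\}\subset\Omega\setminus\operatorname{supp}f$. The smooth function $\chi:\mathbb R\to[0,1]$ equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$.

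We write $\cR v(\varphi)=\int\nabla v\cdot\nabla\varphi$, the integral being taken over the perforated domain at hand. A function $v$ has a linear extension $\tilde v$ into the holes such that, on each cell, $\|\nabla\tilde v\|_{L^2}\le C\|\nabla v\|_{L^2}$, at every scale. Hence Poincar\'e's inequality holds in $\Omega^\delta$ uniformly in $\delta$.

Throughout, $N\ge N_1$ is an integer and
\begin{equation}
h=\frac1{KN},\qquad \eps=\frac\delta h=KN\delta,\qquad \eta=\frac1{18}.
\end{equation}
The large constants $K$ and $N_1$ are fixed in Section~\ref{secNF}, and until then constants do not depend on $K$. \emph{No constant depends on $N$, on $\delta$ or on a summation index.} We often use that the positive elements of $\PP$ exceed $1/2$ and that $\PP\cap[0,M]$ has $O(1+M^3)$ elements.

Sections~\ref{secBL}, \ref{secFF} and \ref{secNF} treat the boundary layer, the macroscopic singularities and the near fields. Section~\ref{secM} matches them. The two theorems are proved in Sections~\ref{secJ} and \ref{secO}. Technical proofs are gathered in the appendices.

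\section{The boundary layer and the transmission conditions}\label{secBL}

Let $\mathcal B=((0,1)\times\mathbb R)\setminus\overline{\hole}$ and $Z=X_1+iX_2$. Let $\mathcal V^\pm$ be the space of functions $W$, $1$-periodic in $X_1$, with $e^{\pm|X_2|}W\in H^1(\mathcal B)$. All the correctors are generated by one Bloch wave.

\begin{lema}\label{bloch}
There are $a_p,b_p\in\C$ and $W_p\in\mathcal V^+$, $p\ge1$, with $|a_p|+|b_p|+\|W_p\|_{\mathcal V^+}\le C^p$, such that for small $s\in\C$
\[
E_s=e^{sZ}+\sum_{p\ge1}s^p\Big(\chi(X_2)\big(a_pe^{sZ}+b_pe^{s\bar Z}\big)+e^{sX_1}W_p(X)\Big)
\]
satisfies $\cR E_s=0$ in the plane perforated by the holes $\hole+k$, $k\in\Z$.
\end{lema}

For $v=\Re F$, with $F$ holomorphic near a part of $\Gamma$, set $J_0v=v$ and, for $p\ge1$,
\[
J_pv=\Re\big(a_pF^{(p)}(z)+b_pF^{(p)}(\bar z)\big),\qquad
\Pi_pv=\Re\Big(F^{(p)}(x_1)\,W_p\Big(\frac{x-O^-}\delta\Big)\Big).
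\]
We extend both operators to complex harmonic functions by linearity. A family $(u^T_\nu,u^B_\nu)_{\nu\in\PP}$ of functions, harmonic on their own side of $\Gamma$ and across $\Gamma$, is called \emph{compatible} if it obeys the transmission conditions
\begin{equation}\label{TC}
u^T_\nu=\sum_{p\ge0}h^pJ_pu^B_{\nu-p}.
\end{equation}
Terms whose index is not in $\PP$ are zero. The \emph{lift} of the family is
\begin{equation}\label{lift}
\widehat u_\nu=\chi^\delta u^T_\nu+(1-\chi^\delta)u^B_\nu+\zeta\sum_{p\ge1}h^p\,\Pi_pu^B_{\nu-p}.
\end{equation}
In $\{|x_2|<d(x_1)\}$ we take $\chi^\delta=\chi(x_2/\delta)$ and $\zeta=1-\chi(2|x_2|/d(x_1))$. Elsewhere $\zeta=0$ and $\chi^\delta=1_{\Omega_T}$. Lifts are used only at distances from the corners that are large compared with $\delta$.

\begin{lema}\label{cons}
There is $C_0$ with the following property. Let $x^0\in\Gamma\cap(O^-+\delta\Z)$, $d=d(x^0_1)$, $M\ge1$ and $C_0M\delta/d\le\tau\le1/2$. Let a compatible family be harmonic in $B(x^0,d)$, with $|\eps^\nu u^B_\nu|\le A\tau^\nu$ there for $\nu\le M$. Then, for $\varphi$ supported in the column $\{|x_1-x^0_1|<\delta,\ |x_2|<2d\}$,
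\[
\Big|\cR\Big(\sum_{\nu\le M}\eps^\nu\widehat u_\nu\Big)(\varphi)\Big|\le CAM^3\tau^M\big(\|\nabla\varphi\|_{L^2}+\delta^{-1}\|\varphi\|_{L^2}\big).
\]
\end{lema}

Both lemmas are proved in Appendix~\ref{appA}.

\section{The macroscopic singularities}\label{secFF}

In this section and the next we work at $O^-$, taken as the origin, and we drop the sign. The corner $O^+$ is treated by reflection. The sector is $-\theta_B<\theta<\theta_T$. For $m\in\Z$ put $\lambda_m=m\pi/\Theta$ and $\phi_m=r^{\lambda_m}\sin\lambda_m(\theta+\theta_B)$. A bullet stands for $T$ or $B$.

\begin{prop}\label{sing}
For $m\ne0$ and $\ell\in\C$ there is a compatible family $U^\bullet_{m,j}(x;\ell)$, $j\in\N$, harmonic for $r>0$, $|\theta|<5\pi$. It satisfies $U^\bullet_{m,0}=\phi_m$, $U^T_{m,j}=0$ on $\theta=\theta_T$, and $U^B_{m,j}=0$ on $\theta=-\theta_B$. For a probability measure $\varpi$ on $\{|\xi|\le\eta\}$, independent of $m$ and $j$,
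\begin{equation}\label{rep}
U^\bullet_{m,j}=\int e^{-\xi\ell}\big(A^\bullet_{m,j}(\xi)z^{\lambda_m+\xi-j}+\tilde A^\bullet_{m,j}(\xi)\bar z^{\lambda_m+\xi-j}\big)\,d\varpi(\xi),
\end{equation}
where $|A^\bullet_{m,j}|+|\tilde A^\bullet_{m,j}|\le C\big(Ch(|\lambda_m|+j+1)\big)^j$.

Under {\rm(D)}, $U^\bullet_{m,j}$ is a polynomial in $\ell$ of degree at most $j/q$. In all cases, $\eps^jU^\bullet_{m,j}(\cdot\,;\ln\eps)$ is a combination of the functions $\eps^\mu(\ln\eps)^k$ with $\mu\in\PP$, $\mu\le2j$ and $k\le\mu/q$.
\end{prop}

Formula \eqref{rep} has two immediate consequences:
\begin{gather}
|\nabla^pU^\bullet_{m,j}|\le C^{j+p+1}h^j(|\lambda_m|+j+p+1)^{j+p}\,r^{\lambda_m-j-p}e^{\eta|\ell-\ln r|},\label{der}\\
\eps^{\lambda_m}U^\bullet_{m,j}(x/\eps;0)=\eps^jU^\bullet_{m,j}(x;\ln\eps).\label{scal}
\end{gather}

\begin{proof}
Let $(\lambda)_j=\lambda(\lambda-1)\cdots(\lambda-j+1)$. For $|\operatorname{Im}\lambda|\le1$, set $\gamma_0=1$ and
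\[
V^B_j=(\lambda)_j\,\gamma_j(\lambda)\,r^{\lambda-j}\sin\big((\lambda-j)(\theta+\theta_B)\big),\qquad V^T_j=\sum_{p=0}^jJ_pV^B_{j-p}.
\]
We have $(\lambda)_{j-p}(\lambda-j+p)_p=(\lambda)_j$. Therefore $J_pV^B_{j-p}$ is $(\lambda)_j\gamma_{j-p}$ times a combination of $z^{\lambda-j}$ and $\bar z^{\lambda-j}$, with coefficients holomorphic in $\lambda$ and bounded by $C^{p+1}$. For $j\ge1$, the function $V^T_j$ thus vanishes on $\theta=\theta_T$ if
\[
\sin\big((\lambda-j)\Theta\big)\,\gamma_j=\sum_{p=1}^jg_{p,j}(\lambda)\gamma_{j-p},
\]
for certain holomorphic $g_{p,j}$ with $|g_{p,j}|\le C^p$. This defines $\gamma_j$, and by induction
\begin{equation}\label{gam}
|\gamma_j(\lambda)|\le C^j\prod_{i=1}^j\min\big(1,|\sin((\lambda-i)\Theta)|\big)^{-1}.
\end{equation}

If $\Theta/\pi$ is irrational and $\Theta$ satisfies (D), let $\varpi$ be the Dirac mass at $0$. Otherwise let $d\varpi=d\xi/(2\pi i\xi)$ on a small circle $|\xi|=\eta_0\le\eta$. By Appendix~\ref{appB}, we can choose $\eta_0$ arbitrarily small so that, in both cases,
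\begin{equation}\label{sd}
\prod_{i=1}^j|\sin((\xi-i)\Theta)|\ge c^{\,j}\qquad(j\ge1,\ \xi\in\operatorname{supp}\varpi).
\end{equation}
Define $U^\bullet_{m,j}=h^j\int e^{-\xi\ell}\,V^\bullet_j|_{\lambda=\lambda_m+\xi}\,d\varpi(\xi)$. The mean value property gives $U^\bullet_{m,0}=\phi_m$. Compatibility and the boundary conditions follow by linearity. Since $\lambda_m\Theta\in\pi\Z$, the bounds \eqref{gam} and \eqref{sd} give \eqref{rep}.

It remains to describe the dependence on $\ell$. There is none for the Dirac mass. If $\Theta/\pi$ is rational and $\eta_0$ is small, the only pole inside the circle is $\xi=0$. Its order is at most $1+\#\{1\le i\le j:i\Theta\in\pi\Z\}\le1+j/q$, so the residue is a polynomial of degree at most $j/q$. In the remaining case the poles inside the circle are simple. They lie at $0$ and at points $\xi=i-\lambda_k$ with $1\le i\le j$ and $k\ge1$. They contribute the powers $\eps^j$ and $\eps^{j-i+\lambda_k}$.
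\end{proof}

\section{The near field singularities}\label{secNF}

We use the variable $y=x/\eps$, with polar coordinates $(r,\theta)$. Let $\widehat\Omega$ be the infinite sector perforated by the holes $h(\hole+k)$, $k\ge n_0$. In this section, lifts are taken with $h$ in place of $\delta$, with $1$ in place of $\eps$, and with $d=d_0y_1$. For $0<|\lambda_m|\le N$ define
\[
\cU_m=\sum_{j=0}^{3N}\widehat U_{m,j}(y;0)\qquad(r\ge1).
\]

\begin{prop}\label{near}
Let $K$ and $N_1$ be large enough. For $0<\lambda_m\le N$ there is a function $S_m$, of class $H^1$ on bounded parts of $\widehat\Omega$, that vanishes on the sides and satisfies $\cR S_m=0$. For $r>2$,
\[
S_m=\cU_m+\sum_{0<\lambda_n\le N}\sL_{nm}\,\cU_{-n}+\rho_m,
\]
where $|\sL_{nm}|\le C^{n+m}$ and $\|r^{N-1}\nabla\rho_m\|_{L^2(r>2)}+\|r^{N-2}\rho_m\|_{L^2(r>2)}\le C^N$.
\end{prop}

\subsection{Weighted norms}

We pass to the coordinates $(t,\theta)$, $t=\ln r$, which preserve $\cR$. For $0\le\beta\le N$ and $b=1+\beta$, put
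\[
\|v\|_\beta=\|e^{\beta t}v\|_{L^2(\widehat\Omega,\,dt\,d\theta)},\qquad
\{v\}_\beta=\|v\|_\beta+b^{1/2}\|1_{|\theta|<2/b}\,v\|_\beta .
\]
For a functional $D$, let $[D]_\beta$ be the infimum of $\|F\|_\beta+b^{-1}\|F_0\|_\beta$ over all representations $D(\varphi)=\int F\cdot\nabla\varphi+F_0\varphi$ with $F$ and $F_0$ supported in $t\ge0$.

Fix an integer $k_1\ge4\lambda_1$. Let $\beta_0=0$ and $\beta_i=(i-\frac12)\lambda_1/k_1$ for $i\ge1$. These weights increase by at most $1/4$ at each step and stay at a fixed distance from the exponents $\lambda_n$, $n\ge1$. Write $\psi=\chi(r)$. The next lemma, proved in Appendix~\ref{appC}, moves the weight by one step at a cost that does not depend on the weight.

\begin{lema}\label{peel}
Let $v\in H^1_{\rm loc}$ vanish on the sides and for $r<1$. For $0\le\beta\le N$,
\begin{equation}\label{cacc}
\|\nabla v\|_\beta\le Cb\,\big(\{v\}_\beta+[\cR v]_\beta\big).
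\end{equation}
If $\beta=\beta_i$, $\beta'=\beta_{i+1}\le N$ and $Y=\{v\}_\beta+[\cR v]_{\beta'}<\infty$, there is $\mathsf c\in\C$ such that
\[
|\mathsf c|+\{v-\mathsf c\,\psi\phi_{-n}\}_{\beta'}\le CY .
\]
Here $\lambda_n$ is the exponent lying in $(\beta,\beta')$, and $\mathsf c=0$ if there is none.
\end{lema}

\subsection{Proof of Proposition~\ref{near}}

\paragraph{Estimates on $\cU_m$.} We claim that, for $0\le\beta\le N$,
\begin{align}
\{\psi(\cU_{-n}-\phi_{-n})\}_\beta&\le C\qquad\text{if }\beta\le\lambda_n+\tfrac14,\label{b1}\\
[\cR(\psi\,\cU_m)]_\beta&\le C\,(1+|\lambda_m|/b)\,2^{(\beta+\lambda_m)_+}.\label{b2}
\end{align}
For large $K$, the bound \eqref{der} makes the sums over $j$ and $p$ in $\cU_m$ geometric. Hence $\cU_m-\phi_m$ consists of two parts. The macroscopic part is bounded by $Ch(1+|\lambda_m|)r^{\lambda_m-1+\eta}$. The boundary layer part has the same amplitude, evaluated at $y_1$, multiplied by profiles bounded in $\mathcal V^+$. These profiles have $L^2$ norm $O(h^{1/2})$ per unit length. Their decay $e^{-|y_2|/h}$ absorbs the factor $(r/y_1)^{2N}\le e^{4N|y_2|}$ lost in replacing $y_1$ by $r$. Since $bh\le1$, this proves \eqref{b1}.

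Differentiating either part costs at most a factor $C/h$. On $1<r<2$, the functions $\cU_m$ and $(1+|\lambda_m|)^{-1}\nabla\cU_m$ therefore have $\|\cdot\|_\beta$-norm at most $C2^{(\beta+\lambda_m)_+}$. This controls the integral in the identity
\begin{equation}\label{comm}
\cR(\psi v)(\varphi)=\cR v(\psi\varphi)+\int v\nabla\psi\cdot\nabla\varphi-\varphi\nabla\psi\cdot\nabla v
\end{equation}
for $v=\cU_m$. To the first term we apply Lemma~\ref{cons} with $M=3N$, $\tau=C/(Kr)$ and $A=C^Nr^{\lambda_m+\eta}$. The sum over the columns converges because $\lambda_m+\beta\le2N$ and $N\ge N_1$. It bounds the norm $[\cdot]_\beta$ of that term by $C^Nh^{-3}(C/K)^{3N}$, which is at most $1$ for large $K$. This proves \eqref{b2}.

\paragraph{Construction of $S_m$.} Poincar\'e's inequality in $\theta$, applied to $\tilde w$, gives $\|w\|_0\le C\|\nabla w\|_0$ for functions vanishing on the sides. By the Lax--Milgram lemma and \eqref{b2}, the equation $\cR w=-\cR(\psi\,\cU_m)$ has such a solution, with $\|\nabla w\|_0\le C^m$. Put $S_m=\psi\,\cU_m+w$ and $v_0=\psi w$. By \eqref{b2} and \eqref{comm}, we have $\{v_0\}_0\le C^m$ and $[\cR v_0]_\beta\le C^{\beta+m}$.

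Apply Lemma~\ref{peel} to $v_i$, call the resulting constant $\mathsf c_{i+1}$, and set $v_{i+1}=v_i-\mathsf c_{i+1}\psi\,\cU_{-n}$. Let $Y_i=|\mathsf c_i|+\{v_i\}_{\beta_i}$, with $\mathsf c_0=0$. Every exponent already removed is smaller than $\beta_i$, so the factor $1+|\lambda_m|/b$ in \eqref{b2} is at most $2$ for the corresponding terms. Hence \eqref{b1} and \eqref{b2} give
\[
Y_{i+1}\le C^{i+m}+C\sum_{k\le i}2^{\,i-k}Y_k .
\]
By induction, $Y_i\le C^{i+m}$ with a larger $C$.

We stop at the last index $I$ with $\beta_I\le N$ and take $\rho_m=v_I$. Let $\sL_{nm}$ be the constant removed on crossing $\lambda_n$, which happens at a step $i\le Cn$. Let $\sL_{nm}=0$ if $\lambda_n>\beta_I$. The estimate of $\rho_m$ follows from $Y_I\le C^N$ and \eqref{cacc}. \qed

\section{Matching and construction of the far field terms}\label{secM}

Set $\sL_{nm}=0$ when $\lambda_m>N$ or $\lambda_n>N$. A harmonic $H^1$ function near a corner that vanishes on the sides has the form $v=\sum_{m\ge1}c_m\phi_m$. Guided by \eqref{scal} and Proposition~\ref{near}, we define operators $\cK^\bullet_\kappa=\cK^\bullet_\kappa(\ell)$ by collecting the powers of $\eps$ in
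\begin{equation}\label{Kdef}
\sum_{\kappa\in\PP}\eps^\kappa\cK^\bullet_\kappa v=\sum_{m\ge1}c_m\sum_{j\ge0}\eps^j\Big(U^\bullet_{m,j}+\sum_{n\ge1}\eps^{\lambda_m+\lambda_n}\sL_{nm}U^\bullet_{-n,j}\Big).
\end{equation}
Then $\cK^\bullet_0v=v$, and the family $(\cK^T_\kappa v,\cK^B_\kappa v)_\kappa$ is compatible. There is one set of such operators at each corner.

\subsection{A Cousin problem}

Let $r^\pm=|x-O^\pm|$. For $0\le\sigma\le1$, we cover $\Omega$ by four sets that shrink as $\sigma$ grows:
\begin{gather*}
D^\pm_\sigma=\Omega\cap\{r^\pm<4-\sigma\},\qquad D^\bullet_\sigma=\big(\Omega_\bullet\cap\{r^+,r^->1+\sigma\}\big)\cup\Sigma_\sigma,\\
\text{where}\quad\Sigma_\sigma=\{|x_1|<L,\ |x_2|<(2-\sigma)d_0,\ r^+,r^->1+\sigma\}=D^T_\sigma\cap D^B_\sigma .
\end{gather*}
Call a function on one of these sets, or on an intersection, \emph{admissible} if it is harmonic, square integrable, locally $H^1$ up to $\partial\Omega$, and zero on $\partial\Omega$.

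\begin{lema}\label{cousin}
Let $\sigma\le1/2$. Let $H_{ik}$ be admissible on $D^i_\sigma\cap D^k_\sigma$, with $H_{ik}+H_{kl}=H_{il}$ on triple intersections. Then $H_{ik}=u_i-u_k$ for admissible functions $u_i$ on $D^i_\sigma$. They depend linearly on $H$ and satisfy $\sum\|u_i\|_{L^2}\le C\sum\|H_{ik}\|_{L^2}$.
\end{lema}

\begin{proof}
Take a smooth partition of unity $(\psi_k)$ on $\overline\Omega$ subordinate to the cover with $\sigma=1$. Set $g_i=\sum_k\psi_kH_{ik}$, so that $g_i-g_k=H_{ik}$. The functions $\Delta g_i$ then agree on overlaps and define a function $G$ on $\Omega$. On $D^i_1$, Caccioppoli's inequality bounds $G=\sum_k(2\nabla\psi_k\cdot\nabla H_{ik}+H_{ik}\Delta\psi_k)$ in $L^2$ by $C\sum\|H_{ik}\|_{L^2}$. Take $u_i=g_i+w$, where $w\in H^1_0(\Omega)$ and $-\Delta w=G$.
\end{proof}

\subsection{The matching conditions}

\begin{prop}\label{far}
For $\nu\in\PP\cap[0,N]$ and $\ell\in\C$ there is $\mathbf u_\nu=(u^T_\nu,u^B_\nu,v^+_\nu,v^-_\nu)$, defined on the cover with $\sigma=\nu/(2N)$, with the following properties. The components of $\mathbf u_0$ are the restrictions of $u_0$, and those of the other $\mathbf u_\nu$ are admissible. Condition \eqref{TC} holds on $\Sigma_\sigma$, and
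\begin{equation}\label{match}
u^\bullet_\nu=\sum_{\kappa\le\nu}\cK^\bullet_\kappa v^\pm_{\nu-\kappa}\qquad\text{on }D^\bullet_\sigma\cap D^\pm_\sigma .
\end{equation}
Moreover $\|\mathbf u_\nu\|_{L^2}\le C(Ce^{2\eta|\ell|})^\nu$. The dependence on $\ell$ is as in Proposition~\ref{sing}, with $\nu$ in place of $j$.
\end{prop}

\begin{proof}
At order $\nu>0$, conditions \eqref{TC} and \eqref{match} prescribe the differences
\[
u^T_\nu-u^B_\nu=\sum_{p\ge1}h^pJ_pu^B_{\nu-p},\qquad u^\bullet_\nu-v^\pm_\nu=\sum_{\kappa>0}\cK^\bullet_\kappa v^\pm_{\nu-\kappa}.
\]
They satisfy the hypothesis of Lemma~\ref{cousin}, because \eqref{Kdef} is compatible and \eqref{match} holds at lower orders. That lemma defines $\mathbf u_\nu$. The dependence on $\ell$ follows by induction.

We now bound in $L^2$ the operators of order $\kappa>0$, acting from the cover $\sigma$ to the cover $\sigma'=\sigma+\kappa/(2N)$. Interior estimates for harmonic functions give $\|h^pJ_p\|\le(Chp/(\sigma'-\sigma))^p\le C^p$.

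Consider next the terms $U^\bullet_{m,j}$ of \eqref{Kdef}, for which $\kappa=j$. Fix $\xi$ in \eqref{rep} and take out the factors $e^{-\xi\ell}z^{\xi-j}$ and $e^{-\xi\ell}\bar z^{\xi-j}$, which are bounded by $Ce^{\eta|\ell|}$ on $1<r<4$. The functions $e^{i\lambda_m\theta}$ are orthogonal on an interval of length $2\Theta$, and the $\phi_m$ are orthogonal on sectors. Moreover $(4-\sigma')/(4-\sigma)\le e^{-j/(8N)}$. So the norm of this part is at most
\[
Ce^{\eta|\ell|}\sup_{m\ge1}\big(Ch(\lambda_m+j+1)e^{-\lambda_m/(8N)}\big)^j\le C^je^{\eta|\ell|}.
\]
The other terms of order $\kappa$ are polynomially many in $\kappa$. Each is bounded by $C^\kappa e^{\eta|\ell|}\|v\|_{L^2}$, because $|c_m|\le C\|v\|_{L^2}$, $|\sL_{nm}|\le C^\kappa$ and $h(\lambda_n+j+1)\le1$.

Since $\kappa>1/2$, we arrive at
\[
\|\mathbf u_\nu\|\le\sum_{0<\kappa\le\nu}(C_1e^{2\eta|\ell|})^\kappa\,\|\mathbf u_{\nu-\kappa}\| .
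\]
Choose $A$ so that $\sum_{\kappa\in\PP\setminus\{0\}}(C_1/A)^\kappa\le1$. Induction gives $\|\mathbf u_\nu\|\le\|\mathbf u_0\|(Ae^{2\eta|\ell|})^\nu$.
\end{proof}

At each corner write $v_\nu=\sum_mc_{\nu,m}\phi_m$. Then
\begin{equation}\label{coef}
|c_{\nu,m}|\le C\,3^{-\lambda_m}(Ce^{2\eta|\ell|})^\nu .
\end{equation}
For $j\le3N$ and large $K$, we have $(h(|\lambda_m|+j+1))^j\le e^{3|\lambda_m|/K}\le1.1^{|\lambda_m|}$. By \eqref{der}, the series \eqref{match} therefore continues $u^\bullet_\nu$ harmonically up to the corner, preserving \eqref{TC}, and
\begin{equation}\label{upto}
|u^\bullet_\nu|\le C\big(Ce^{2\eta|\ell|}\max(1,r^{-1-2\eta})\big)^\nu\qquad(0<r\le5/2,\ |\theta|<5\pi).
\end{equation}

\section{Justification of the expansion}\label{secJ}

\subsection{A global approximation}

Take $\ell=\ln\eps$ and define
\[
u_{\rm far}=\sum_{\nu\le N}\eps^\nu\widehat u_\nu,\qquad
u^\pm_{\rm near}=\sum_{\nu\le N}\ \sum_{0<\lambda_m\le N}\eps^{\nu+\lambda_m}c^\pm_{\nu,m}\,S^\pm_m\Big(\frac{x-O^\pm}\eps\Big).
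\]
With $\psi^\pm=1-\chi(r^\pm/\sqrt\eps)$, let $u_{\rm app}=(1-\psi^+-\psi^-)u_{\rm far}+\psi^+u^+_{\rm near}+\psi^-u^-_{\rm near}$.

\begin{prop}\label{global}
There are $C,\eps_0>0$ such that, for $N\ge N_1$ and $\eps=KN\delta\le\eps_0$,
\[
\|u^\delta-u_{\rm app}\|_{H^1(\Omega^\delta)}\le(C\eps)^{N/4}.
\]
\end{prop}

\begin{proof}
The function $u_{\rm app}$ vanishes on $\partial\Omega$. By the uniform Poincar\'e inequality it suffices to bound $\cR u_{\rm app}-f$ in the dual of $H^1$. We split this residual by \eqref{comm}. The near fields are exact solutions, so two errors remain.

\emph{The modeling error.} Proposition~\ref{far} and \eqref{upto} show that, near $\Gamma$ and for $r^\pm\ge\sqrt\eps/4$,
\[
|\eps^\nu u^B_\nu|\le C(C\eps^{1/2-3\eta})^\nu=C(C\eps^{1/3})^\nu .
\]
In that region $N\delta/d\le C\sqrt\eps$. Lemma~\ref{cons} therefore applies with $M=N$ and $\tau=C\eps^{1/3}$. Outside the columns, $-\Delta u_{\rm far}=f$. This error is thus at most $\delta^{-3}(C\eps^{1/3})^N$.

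\emph{The matching error.} Consider the ring $\sqrt\eps<r<2\sqrt\eps$ at one corner. There, $u_{\rm far}$ is a sum of terms
\[
\eps^{\nu+j}c_{\nu,m}\widehat U_{m,j}\qquad\text{and}\qquad\eps^{\nu+j+\lambda_m+\lambda_n}c_{\nu,m}\sL_{nm}\widehat U_{-n,j},
\]
by \eqref{match}. By \eqref{scal} and Proposition~\ref{near}, so is $u_{\rm near}$, up to the contributions of the $\rho_m$. Give these terms the weights $w=\nu+j+\lambda_m$ and $w=\nu+j+\lambda_m+\lambda_n$ respectively.

Every term of weight $w\le N$ occurs in both sums, and every term that occurs has $j\le3N$. By \eqref{der} and \eqref{coef}, a term of weight $w$ has $H^1$ norm at most $\delta^{-1}(C\eps^{1/2-\eta})^w$ on the ring. The contributions of the $\rho_m$ have $H^1$ norm at most $C^N\eps^{(N-1)/2}$. Summing over $w>N$, we get
\[
\|u_{\rm far}-u_{\rm near}\|_{H^1(\text{ring})}\le\delta^{-1}(C\eps^{1/3})^N .
\]
As $|\nabla\psi^\pm|\le C/\delta$, this error is also at most $\delta^{-3}(C\eps^{1/3})^N$.

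Finally, $\delta^{-3}=(KN/\eps)^3$, and we may assume $N_1\ge36$.
\end{proof}

\subsection{Proof of Theorem~\ref{th1}}

Let $u^N_\nu(\ell)$ be the function equal to $u^\bullet_\nu$ on $\Omega_\bullet$, constructed with the parameter $N$. Proposition~\ref{far}, \eqref{upto} and Caccioppoli's inequality give
\begin{equation}\label{uN}
\|u^N_\nu(\ell)\|_{H^1(\Omega_\alpha)}\le C(Ce^{2\eta|\ell|})^\nu,
\end{equation}
where constants now depend on $\alpha$. On $\Omega_\alpha$, the boundary layer terms carry a factor $e^{-\alpha/\delta}=(e^{-\alpha K/\eps})^N\le(C\eps)^N$. Hence, for small $\eps$,
\begin{equation}\label{macro}
\Big\|u^\delta-\sum_{\nu\le N}\eps^\nu u^N_\nu(\ln\eps)\Big\|_{H^1(\Omega_\alpha)}\le(C\eps)^{N/4}.
\end{equation}
The sum is a combination of the $\delta^\mu(\ln\delta)^k$ with $\mu\in\PP$, $\mu\le2N$ and $k\le\mu/q$. Replacing $N$ by $\max(4N,N_1)$ proves (iii).

By uniqueness of asymptotic expansions, the coefficients with $\mu<N/4$ do not depend on $N$. They define the polynomials $u_\mu$. Taking $N>4\nu$ proves (i).

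Assume (D). Then $u^N_\mu$ is a polynomial of degree at most $\mu/q$, and
\begin{equation}\label{ident}
u_\mu(\ell)=(KN)^\mu\,u^N_\mu(\ell+\ln KN)\qquad(\mu<N/4).
\end{equation}
We use \eqref{uN} on the unit disc only. The maximum principle, applied outside that disc, yields
\[
\|u^N_\mu(\ell)\|_{H^1(\Omega_\alpha)}\le C^{\mu+1}(1+|\ell|)^{\mu/q}\qquad(\ell\in\C).
\]
Given $\nu>0$, take $N=\max(N_1,\lceil8\nu\rceil)$, so that $\eps$ is comparable to $\nu\delta$. By \eqref{macro} and \eqref{ident},
\[
e^\delta_\nu\le(C\eps)^{N/4}+C\sum_{\nu\le\mu\le N}\big(C\eps(1+|\ln\eps|)^{1/q}\big)^\mu .
\]
For small $\eps$ this gives \eqref{main}. \qed

\medskip
With the same choice of $N$, \eqref{ident} shows that $\mathfrak m_\nu\le C(C\nu)^\nu$. By \eqref{upto}, it also shows that near $O^-$ the function $u_\nu|_{\Omega_T}$ has a harmonic continuation $u^\sharp_\nu$ to $\mathcal G=\{0<r<2,\ |\theta|<5\pi\}$, a domain on the surface of the logarithm. For each compact set $\mathcal C\subset\mathcal G$,
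\begin{equation}\label{sharp}
\max_{|\tau|\le1}\ \max_{\mathcal C}|u^\sharp_\nu(\tau-\ln\nu)|\le C_{\mathcal C}(C_{\mathcal C}\nu)^\nu .
\end{equation}

\section{Optimality of the estimates}\label{secO}

Near the layer, $u^\delta$ oscillates with an amplitude that decays in $x_2/\delta$ at a definite exponential rate. A bounded harmonic function cannot reproduce this oscillation, and this limits how well it can approximate $u^\delta$ elsewhere.

\subsection{An obstruction}

We assume (D) and take $O^-$ as the origin. For $0<r_0<1$ and $0<\Phi<2\theta_T$, let $\mathcal S=\{r_0<r<1,\ 0<\theta<\Phi\}\subset\mathcal G$. We continue $u^\delta$ by odd reflection across $\theta=\theta_T$. Fix $0<\theta_1<\theta_2<\min(\Phi,\theta_T,\pi/2)$. Let $\omega$ be the harmonic measure in $\mathcal S$ of the arc $\mathcal A=\{r=1,\ \theta_1\le\theta\le\theta_2\}$. We take $\alpha$ so small that $\mathcal A\subset\Omega_\alpha$.

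\begin{lema}\label{obs}
There is an integer $k_0$, depending only on $\hole$, with the following property. Along a sequence $\delta\to0$, let $v^\delta$ be harmonic and uniformly bounded on a fixed neighborhood of $\overline{\mathcal S}$. Suppose that $|\partial_z^2(u^\delta-v^\delta)|\le Ce^{-\gamma/\delta}$ on $\mathcal A$. Then
\[
\gamma\,\partial_2\omega(x^0)\le2\pi k_0
\]
at every point $x^0\in(r_0,1)\times\{0\}$ where $\nabla u_0(x^0)\ne0$.
\end{lema}

\begin{proof}
For $g\in\C$ and $X_2>2$, put $H_g=\partial_Z^2\Re(gW_1)$. This function is holomorphic, periodic and decaying, so $H_g=\sum_{k\ge1}H_{g,k}e^{2\pi ikZ}$.

Suppose that $H_g=0$. Then $\Re(gW_1)$ is affine and decaying for $X_2>2$, hence zero there. The solution $\Re(g\,\partial_sE_s|_{s=0})$ then equals $\Re(gZ)$ plus a constant, first for $X_2>2$ and then on the whole connected perforated plane. The Neumann condition gives
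\[
0=\int_{\partial\hole}\Re(gZ)\,\partial_n\Re(gZ)=\pm|g|^2|\hole|,
\]
so $g=0$. Thus the real-linear map $g\mapsto(H_{g,k})_k$ is injective. Its domain has finite dimension, so it remains injective when restricted to the modes $k\le k_0$, for some $k_0$.

Apply Proposition~\ref{global} with a fixed large $N$. The function $w^\delta=\delta^{-1}(u^\delta-\sum_{\nu\le N}\eps^\nu u^T_\nu)$ is harmonic above the line $x_2=2\delta$ near $\Gamma$. On balls of radius $\delta$ in that region, away from the corners, it equals $\zeta\,\Pi_1u_0+o(1)$ in mean square. By interior estimates, the holomorphic function
\[
H^\delta=\delta\,\partial_z^2(u^\delta-v^\delta)=\delta^2\partial_z^2w^\delta+O(\delta)
\]
is therefore uniformly bounded on $\mathcal S_\delta=\mathcal S\setminus\{\theta<\theta_1,\ x_2\le4\delta\}$. If $x^\delta\in\delta\Z$ tends to $x^0$, then $H^\delta(x^\delta+\delta X)\to H_g(X)$ for $X_2>4$, where $g=2\partial_zu_0(x^0)\ne0$.

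On the lower edge of $\mathcal S_\delta$ we have $\omega\le C\delta$. The maximum principle for $\ln|H^\delta|$ gives $\ln|H^\delta|\le C-\gamma\omega/\delta$ in $\mathcal S_\delta$. In the limit, $|H_g(X)|\le C\exp(-\gamma\,\partial_2\omega(x^0)X_2)$. Since $H_g$ has a nonzero mode $k\le k_0$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th2}}

The function $u_0$ is harmonic near $\Gamma$ and vanishes on the sides of the corners. It is not identically zero there, so the zeros of $\nabla u_0$ on $\Gamma$ are isolated. We apply Lemma~\ref{obs} to the partial sums
\[
v^\delta=\sum_{\mu<\nu}\delta^\mu u^\sharp_\mu(\ln\delta).
\]
If the left side of \eqref{sharp} at order $\mu$ is at most $C(\kappa\mu)^\mu$, the maximum principle for polynomials gives
\begin{equation}\label{terms}
|\delta^\mu u^\sharp_\mu(\ln\delta)|\le C\big(\kappa\,\mu\delta\,(1+|\ln(\mu\delta)|)\big)^\mu\qquad\text{on }\mathcal C .
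\end{equation}

(i) Take $r_0=1/2$ and $\Phi=\theta_T$. By \eqref{sharp} and \eqref{terms}, the sums $v^\delta$ with $\nu\le c/\delta$ are uniformly bounded near $\overline{\mathcal S}$ if $c$ is small. Suppose that (i) fails for every $C$. By interior estimates, the hypothesis of Lemma~\ref{obs} then holds for arbitrarily large $\gamma$. This is impossible, because $\partial_2\omega>0$ on $(r_0,1)\times\{0\}$ by Hopf's lemma.

(ii) The upper bound was proved in Section~\ref{secJ}. Reflections preserve our class of problems, so we may assume that $\theta_T^->\pi/2$. Fix $\Phi\in(\pi,2\theta_T)$, and suppose that $\mathfrak m_\nu^{1/\nu}/\nu\to0$.

The three-ball inequality for harmonic functions interpolates between this assumption and \eqref{sharp}. It shows that, on \emph{every} compact $\mathcal C\subset\mathcal G$, the left side of \eqref{sharp} is $O((\nu/2)^\nu)$. Take $\nu=\lfloor c/\delta\rfloor$, where $c\le1$ is the constant of Theorem~\ref{th1}(ii). We have $x(1+|\ln x|)\le1$ on $(0,1]$. By \eqref{terms} with $\kappa=1/2$, the sums $v^\delta$ are therefore uniformly bounded on every compact subset of $\mathcal G$.

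By \eqref{main}, Lemma~\ref{obs} thus applies with $\gamma=c$ \emph{for every} $r_0>0$. Letting $r_0\to0$, we find that $c\,\partial_2\omega_0\le2\pi k_0$ on $(0,1)\times\{0\}$, outside a discrete set. Here $\omega_0$ is the harmonic measure of $\mathcal A$ in the sector $\{0<r<1,\ 0<\theta<\Phi\}$. Its Fourier series begins with a positive multiple of $r^{\pi/\Phi}\sin(\pi\theta/\Phi)$. Since $\Phi>\pi$, we get $\partial_2\omega_0(x_1,0)\to\infty$ as $x_1\to0$, a contradiction.

Finally, if the double series converged for one $\delta\in(0,1)$, we would have $\|u_{\nu,k}\|_{H^1(\Omega_\alpha)}\le C^{\nu+1}$. This would give $\mathfrak m_\nu\le(C\ln\nu)^\nu$ for large $\nu$, which we have just excluded. \qed

\appendix

\section{Technical results on the boundary layer}\label{appA}

\subsection{Proof of Lemma~\ref{bloch}}

To $(W,\alpha_0,\alpha_1)\in\mathcal V^+\times\C^2$ associate
\[
V=e^{sX_1}\Big(W+\chi(X_2)\Big(\alpha_0\cos sX_2+\alpha_1\frac{\sin sX_2}s\Big)\Big).
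\]
The part containing $\chi$ is harmonic for $X_2>2$. Hence $\varphi\mapsto\int_{\mathcal B}\nabla V\cdot\nabla(e^{-sX_1}\varphi)$, first defined for periodic $\varphi$ with bounded support in $X_2$, extends to an element $A_s(W,\alpha_0,\alpha_1)$ of $(\mathcal V^-)'$. The operator $A_s$ is entire in $s$.

We check that $A_0$ is bijective. Its value on $\varphi=1$ is $-\alpha_1$, and this determines $\alpha_1$. The remaining right-hand side vanishes on constants. The Lax--Milgram lemma then gives a periodic solution of finite energy, unique up to a constant. Fourier series in $|X_2|>1$ show that it tends to constants as $X_2\to\pm\infty$, with a remainder in $\mathcal V^+$. We normalize the lower constant to zero, and the upper one is $\alpha_0$.

Thus $A_s^{-1}$ is holomorphic near $s=0$. The residual of $e^{sZ}$ is the functional
\[
G_s(\varphi)=s\int_{\partial\hole}(n_1+in_2)e^{isX_2}\varphi .
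\]
It satisfies $G_s=O(s)$ and $G_s(1)=O(s^2)$. So $(W,\alpha_0,\alpha_1)=-A_s^{-1}G_s$ is $O(s)$, and $\alpha_1=O(s^2)$. The functions $\frac12(\alpha_0\mp i\alpha_1/s)$ and $W$ are therefore holomorphic and vanish at $0$. Their Taylor coefficients are $a_p$, $b_p$ and $W_p$. Periodizing $e^{sX_1}\varphi$ shows that $E_s=e^{sZ}+V$ satisfies $\cR E_s(\varphi)=0$ for every compactly supported $\varphi$. \qed

\subsection{Proof of Lemma~\ref{cons}}

Let $B_nv=v+\sum_{p=1}^n\delta^p(\chi^\delta J_pv+\Pi_pv)$. If $\zeta$ is replaced by $1$, then \eqref{TC} gives
\[
\sum_{\nu\le M}\eps^\nu\widehat u_\nu=\sum_{\nu\le M}\eps^\nu B_{\lfloor M-\nu\rfloor}u^B_\nu .
\]
Rescale so that $\delta=1$ and $x^0=0$. Differentiating $E_s$ at $s=0$ shows that $\cR B_nP=0$ for every harmonic polynomial $P$ of degree at most $n$. For $|X_2|>2$, only the terms $\Pi_pv$ contribute to the residual. Hence $\cR B_nv$ on the column depends only on the restriction of $v$ to $B(0,4)$.

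Let $v$ be harmonic with $|v|\le1$ in $B(0,d)$, and let $P$ be its Taylor polynomial of degree $n\le M$. On $B(0,n+5)$ we have $|v-P|\le C((n+5)/d)^{n+1}$. Cauchy's estimates bound all the derivatives of $v-P$ of order at most $n+2$ on $B(0,4)$ by $(C(n+1)/d)^{n+1}$. By Lemma~\ref{bloch}, the residual $\cR B_nv=\cR B_n(v-P)$ obeys a bound of the same form. For large $C_0$ this bound is at most $\tau^{n+1}$. Each of the $O(M^3)$ indices $\nu$ thus contributes at most $CA\tau^M$.

It remains to restore $\zeta$. The function $1-\zeta$ is supported in $|X_2|\ge d/4$. There, the boundary layer terms have $H^1$ norm at most $CAM^3e^{-d/4}$, and $e^{-d/4}\le(4M/d)^M\le\tau^M$. \qed

\section{Small divisors: proof of \eqref{sd}}\label{appB}

\paragraph{The circle.} For $|\xi|=\eta_0$ and real $y$, we have $|\xi-y|\ge\min_\pm|\pm\eta_0-y|$. It follows that
\[
|\sin((\xi-i)\Theta)|\ge c\,|\sin((\eta_0-i)\Theta)|\,|\sin((\eta_0+i)\Theta)| .
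\]
The function $\ln|\sin(\Theta\,\cdot)|$ is integrable on $\mathbb R/\lambda_1\Z$. Apply Birkhoff's theorem to the translations by $\pm1$. For almost every $\eta_0$, the averages $j^{-1}\sum_{i=1}^j\ln|\sin((\eta_0\pm i)\Theta)|$ are finite and converge to finite limits. This gives \eqref{sd}.

\paragraph{The Dirac mass.} This case goes back to Hardy and Littlewood \cite{HL}, and we recall the argument. Let $Q_n\le j<Q_{n+1}$ be consecutive continued fraction denominators of $\Theta/\pi$. Split $\{1,\dots,j\}$ into at most $2j/Q_n$ blocks, each of at most $Q_n$ consecutive integers. Within a block, the points $i\Theta/\pi$ are $1/(2Q_n)$-separated modulo $1$. All the factors $|\sin i\Theta|$ except the smallest therefore have product at least $\prod_{k<Q_n}k/(4Q_n)\ge c^{Q_n}$. The smallest factor is at least $|\sin Q_n\Theta|\ge c^{Q_n}$, by best approximation and (D). Multiplying over the blocks gives \eqref{sd}. \qed

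\section{Technical results on the near field: proof of Lemma~\ref{peel}}\label{appC}

Write $\cR v(\varphi)=\int F\cdot\nabla\varphi+F_0\varphi$. Testing with $e^{2\beta t}\bar v$, truncated for large $t$, gives \eqref{cacc}.

For the second assertion, choose $F$ and $F_0$ almost optimal for $[\cR v]_{\beta'}$. Let $\varsigma=1-\chi(b|\theta|)$. Testing with $e^{2\beta t}\varsigma^2\bar v$ gives
\[
\|\varsigma\nabla v\|_\beta\le C\big(b\|1_{|\theta|<2/b}v\|_\beta+\|F\|_\beta+b^{-1}\|F_0\|_\beta\big)\le Cb^{1/2}Y .
\]
The cells that meet $\{t\ge0\}$ lie in $\{t\ge-Ch,\ |\theta|\le Che^{-t}\}$. For large $K$ we have $Chb\le1$. Then $\varsigma=1$ on these cells, and $e^{\beta t}$ varies by a bounded factor on each of them. So the function $g$, equal to $\nabla\tilde v$ in the holes and to zero elsewhere, satisfies $\|e^{\beta t}g\|_{L^2}\le Cb^{1/2}Y$.

On the support of $g$, we have $e^{(\beta'-\beta)t}\le C(h/|\theta|)^{1/4}$. The Cauchy--Schwarz inequality on $|\theta|\le Ch$ yields
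\[
\int\|e^{\beta't}g(\cdot,\theta)\|_{L^2_t}\,d\theta\le Ch^{1/2}\|e^{\beta t}g\|_{L^2}\le C(hb)^{1/2}Y\le CY .
\]
Extend $F$ and $F_0$ by zero and put $G=F+g$. In the unperforated strip, $-\Delta\tilde v=F_0-\operatorname{div}G$, and
\begin{equation}\label{data}
\int\Big(\|e^{\beta't}G(\cdot,\theta)\|_{L^2_t}+b^{-1}\|e^{\beta't}F_0(\cdot,\theta)\|_{L^2_t}\Big)d\theta\le CY .
\end{equation}
Moreover $e^{\beta t}\tilde v\in H^1$, by \eqref{cacc} and Poincar\'e's inequality in $\theta$.

The transform $\int e^{\lambda t}(\cdot)\,dt$ turns this equation into the Dirichlet problem for $-\partial_\theta^2-\lambda^2$. Its Green function is
\[
\mathsf G_\lambda(\theta,\theta')=\frac{\sin\lambda(\min(\theta,\theta')+\theta_B)\ \sin\lambda(\theta_T-\max(\theta,\theta'))}{\lambda\sin\lambda\Theta}.
\]
The line $\Re\lambda=\beta'$ is at a fixed distance from the poles. On it, $(1+|\lambda|)|\mathsf G_\lambda|+|\partial_{\theta'}\mathsf G_\lambda|\le C$, uniformly in $\beta'$. Let $v'$ be the solution obtained by inversion on this line. Plancherel's theorem, Minkowski's inequality and \eqref{data} give
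\[
\sup_\theta\|e^{\beta't}v'(\cdot,\theta)\|_{L^2_t}\le CY,\qquad\text{hence}\qquad\{v'\}_{\beta'}\le CY .
\]
Shifting the line of inversion from $\beta$ to $\beta'$ gives $\tilde v=v'+\mathsf c\,\phi_{-n}$, where
\[
|\mathsf c|\le C\iint e^{\lambda_nt}\big(|G|+\lambda_n^{-1}|F_0|\big)\,dt\,d\theta\le CY .
\]
The last bound uses \eqref{data}, the inequalities $\beta'-\lambda_n\ge c$ and $\lambda_n\ge cb$, and the fact that the data are supported in $t\ge-Ch$. If no pole is crossed, then $\mathsf c=0$.

Finally, $v-\mathsf c\,\psi\phi_{-n}$ vanishes for $t<0$ and equals $v'+\mathsf c(1-\psi)\phi_{-n}$ for $t\ge0$. The last term is supported in $t\le\ln2$, where $e^{\beta't}|\phi_{-n}|\le C$ for $t\ge 0$. This proves the lemma. \qed

\end{document}
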